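\documentclass[12pt]{article}
\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{mathrsfs}
\usepackage{hyperref}

\title{\bf The Width of Approximate Graph Coloring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{theorem}{Theorem}

\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\cyc}{\operatorname{cyc}}
\newcommand{\width}{\operatorname{wd}}
\newcommand{\Fr}{\operatorname{Fr}}
\newcommand{\Col}{\operatorname{Col}}

\begin{document}

\maketitle

\begin{abstract}
We determine, asymptotically, the width that the local consistency
algorithm needs to tell $p$-colorable graphs from graphs that are not
$q$-colorable. For every $p \geq 3$, the answer for graphs with $n$
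vertices is $n/q^{(p-1)/(p-2)+o(1)}$, where the error term vanishes as
$q \to \infty$ and $\log q/\log n \to 0$. For $p=3$ and
$q=n^\epsilon$, Atserias and Dalmau placed the width between
$n^{1-3\epsilon}$ and $n^{1-2\epsilon}$ and asked to close the gap. We
show that it is $n^{1-(2+o(1))\epsilon}$ as $\epsilon \to 0$, so the
trade-off given by Wigderson's method is asymptotically optimal. The
hard instances are sparse random graphs. We also obtain matching
bounds on the resolution width and the tree-like resolution size
needed to refute their colorability. The main technical result is a
coloring theorem: a graph whose small subgraphs are close to forests
is $p$-choosable as soon as its maximum average degree is bounded away
from $2(p-1)$ from below. The greedy argument behind the earlier width
bounds stops at average degree $p$. Finally, for every $\epsilon<2/5$
we raise the lower bound for $p=3$ to $n^{1-5\epsilon/2-o(1)}$.
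\end{abstract}

\section{Introduction} \label{sec:intro}

In the approximate graph coloring problem with parameters
$3 \leq p \leq q$, we must accept the graphs that are $p$-colorable
and reject those that are not $q$-colorable. This is the leading
example of a promise constraint satisfaction problem~\cite{BBKO}, and
recent preprints show that it is NP-hard for all constants $p$
and~$q$~\cite{FMW,OpenAI}. NP-hardness does not tell us how fast the
problem becomes easier as $q$ grows. We study this question for the
local consistency algorithm. In width $k$, the algorithm searches for
a compatible system of proper $p$-colorings of the sets of at most $k$
vertices. Let $\width_p(n,q)$ be the least width in which it rejects
all graphs on $n$ vertices that are not $q$-colorable.

Atserias and Dalmau~\cite{AD} proved that $\width_p(n,q)$ is linear in
$n$ when $p$ and $q$ are constants. Linear lower bounds have since
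been obtained for stronger methods, such as polynomial
calculus~\cite{CRNPR} and cohomological consistency~\cite{CGP}.
Atserias and Dalmau also studied the dependence on $q$. They showed
that
\begin{equation} \label{eqn:gap}
n^{1-3\epsilon-o(1)} \;\leq\; \width_3(n,n^\epsilon) \;\leq\; O(n^{1-2\epsilon})
\end{equation}
for $0<\epsilon<1/2$. The lower bound comes from random graphs, and
the upper bound extends Wigderson's algorithm~\cite{Wigderson}. They
left the gap in~\eqref{eqn:gap} as an open problem. A similar gap
appears in the earlier work of Beame, Culberson, Mitchell and
Moore~\cite{BCMM} on resolution proofs of non-colorability.

We show that the upper bound has the right coefficient, and we do so
for every number of colors. Throughout, let
\[
\theta_p := \frac{p-1}{p-2}.
\]

\begin{center}
\textbf{Main Result}: \quad $\width_p(n,q) = n/q^{\theta_p+o(1)}$ \quad for every $p \geq 3$.
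\end{center}

\noindent Here $o(1)$ tends to $0$ as $q \to \infty$ and
$\log q/\log n \to 0$. Thus the result covers large constant $q$ as
well as $q=n^\epsilon$ for small $\epsilon$, and the exponent
in~\eqref{eqn:gap} is $1-2\epsilon-o(\epsilon)$. The precise statement
is Theorem~\ref{thm:width}.

The difficulty is graph-theoretic. A random graph of average degree
$d$ has chromatic number $d^{1-o(1)}$, and its subgraphs on up to
roughly $n/d^{\beta/(\beta-1)}$ vertices have at most $\beta$ edges
per vertex. A width lower bound of this size follows if we can extend
partial colorings across graphs of density $\beta$. Greedy coloring
does this for $\beta<p/2$, which gives the coefficient $3$
in~\eqref{eqn:gap}. To match the upper bound we must reach
$\beta=p-1$.

The known bounds on color-critical graphs do not get there. For $p=3$
the optimal general bound, due to Kostochka and Yancey~\cite{KY},
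corresponds to $\beta=5/3$. Liu and Postle~\cite{LP} gain a small
constant for girth five. For large $p$ and bounded clique number,
Kostochka and Stiebitz~\cite{KS} reach $p-o(p)$. The value $p-1$ is
known for \emph{bipartite} graphs, which are $p$-choosable up to that
density by a theorem of Alon and Tarsi~\cite{AT}, and for choosability
it is sharp even under a girth assumption~\cite{AKRWZ}. Our main
technical result, Theorem~\ref{thm:coloring}, reaches every
$\beta<p-1$ without bipartiteness. Its extra hypothesis is that the
subgraphs on at most $n^{1-\eta}$ vertices are close to forests, which
sparse random graphs satisfy once their few short cycles are set
aside.

The proof starts from a coloring of all vertices but one and repairs
it. It has three steps. First, a count shows that below density $p-1$
a constant fraction of the vertices lie in small two-colored trees,
whose colors can be switched. By iterating, almost every vertex can
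change its color through a change of bounded size. Second, we apply
this again and again to the exceptional vertices, which yields a
sequence of layers. A change in one layer triggers changes in the
layer below it, and the resulting cascade may grow much faster than
the layers shrink. But only a small fraction of the layers are large,
and in the small ones a random choice of colors makes the cascade grow
more slowly than the layers shrink. As a result the whole cascade has
polynomially small size. Third, different branches of the cascade may
collide. We resolve the collisions one at a time, and a weighted count
of cycles shows that this enlarges the cascade by only a constant
factor.

Some of these ingredients have a history. Counting two-colored
components is the classical way to bound the size of uniquely
colorable graphs~\cite{Xu}, and Molloy~\cite{Molloy} repeatedly
deletes small two-colored components to study frozen vertices in
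random colorings. The principle that slack makes most augmentations
short is familiar from matchings~\cite{EL,LN}. The passage from an
extension property to a width lower bound follows~\cite{BCMM,AD}. To
our knowledge the second and third steps, which turn a statement about
most vertices into an exact coloring, are new.

The result has two further consequences. It determines the resolution
width, and the logarithm of the tree-like resolution size, of refuting
the $p$-colorability of a sparse random graph, up to a factor
$d^{o(1)}$. It also gives graphs of chromatic number larger than $q$
in which all subgraphs on $n/q^{\theta_p+o(1)}$ vertices are
$p$-colorable. Graphs of this kind go back to Erd\H{o}s~\cite{Erdos},
and Krivelevich~\cite{Krivelevich} linked their parameters to the
density of critical graphs. For $p=3$, the greedy argument gives the
exponent $3$, the bound of~\cite{KY} gives $5/2$, and we obtain $2$.

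We do not determine the exponent exactly for a fixed $\epsilon>0$,
because of the term $o(\epsilon)$. When $\epsilon$ is not small, we
prove the weaker lower bound $n^{1-5\epsilon/2-o(1)}$, which still
improves on~\eqref{eqn:gap} (Theorem~\ref{thm:large}).

\section{Preliminaries} \label{sec:prelims}

We write $[p]$ for $\{1,\dots,p\}$.

\paragraph{Graphs}
Graphs are finite and simple, and $\bK_p$ is the complete graph on
$[p]$. Let $\bG$ be a graph with vertex set $V$. For $S \subseteq V$
we write $\bG|_S$ for the subgraph induced by $S$, and $e(S)$ for its
number of edges. If $S$ and $W$ are disjoint, $e(S,W)$ is the number
of edges between them. The set of vertices that have a neighbor in $S$
is $N(S)$, and $N[S] := S \cup N(S)$.

The \emph{cycle rank} $\cyc(\bH)$ of a graph $\bH$ is its number of
edges, minus its number $v(\bH)$ of vertices, plus its number of
components. We say that $\bG$ is \emph{$(\eta,s)$-treelike} if
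$\cyc(\bH) \leq \eta\, v(\bH)$ for every subgraph $\bH$ with at most
$s$ vertices. If $s \geq 1/\eta$, such a graph has no cycle of length
less than $1/\eta$.

\paragraph{Lists and slack}
A list assignment $L$ gives each vertex $v$ a finite set $L(v)$ of
colors. An \emph{$L$-coloring} is a proper coloring in which each
vertex gets a color from its list. A graph is \emph{$p$-choosable} if
it has an $L$-coloring whenever all lists have size $p$. For
$\gamma>0$, we say that $(\bG,L)$ has \emph{slack $\gamma$} if
\begin{equation} \label{eqn:slack}
e(S) \;\leq\; \sum_{v \in S} \big(|L(v)|-1-\gamma\big)
\qquad\text{for every } S \subseteq V.
\end{equation}
In this case every list has at least two colors. We call $v$
\emph{narrow} if $|L(v)|=2$ and \emph{wide} otherwise. A connected set
$S$ of narrow vertices satisfies
$|S|-1 \leq e(S) \leq (1-\gamma)|S|$, so it has at most $1/\gamma$
vertices.

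A \emph{core} of $(\bG,L)$ is a nonempty set $H \subseteq V$ in which
every vertex $v$ has at least $|L(v)|$ neighbors. If there is no core,
then the greedy algorithm finds an $L$-coloring.

\paragraph{Resolution}
The formula $\Col_p(\bG)$ has variables $x_{v,a}$ for $v \in V$ and
$a \in [p]$. Its clauses are $\bigvee_a x_{v,a}$ for each vertex,
$\neg x_{v,a} \vee \neg x_{v,b}$ for $a \neq b$, and
$\neg x_{u,a} \vee \neg x_{v,a}$ for each edge $uv$. The width of a
resolution refutation is the size of its largest clause. Tree-like
refutations correspond to decision trees that find a falsified clause.
Ben-Sasson and Wigderson~\cite{BW} proved that if a formula with
clauses of size at most $p$ has a tree-like refutation of size $S$,
then it has a refutation of width at most $p+\log_2 S$.

\paragraph{Random graphs}
In $\bG(n,d/n)$ each pair of vertices of $[n]$ is an edge
independently with probability $d/n$. We write a.a.s.\ for ``with
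probability tending to $1$ as $n \to \infty$''. We need three standard
facts.

\begin{lemma} \label{le:random}
Let $d=d(n)$ be at least a sufficiently large constant and at most
$n^{1/2}$. Fix $\beta>1$ and an integer $g$. Then $\bG(n,d/n)$
a.a.s.\ has the following properties.
\begin{enumerate} \itemsep=0pt
\item Every independent set has at most $3n\ln(d)/d$ vertices.
\item Provided that $\ell := n(15d)^{-\beta/(\beta-1)}$ tends to
  infinity, every set $S$ with $|S| \leq \ell$ satisfies
  $e(S) \leq \beta|S|$.
\item Provided that $d^g \leq n^{1/3}$, at most $n^{1/2}$ vertices lie
  on cycles of length less than $g$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $a=\lceil 3n\ln(d)/d \rceil$, the expected number of independent
sets of size $a$ is at most
$\big((en/a)\,e^{-d(a-1)/(2n)}\big)^a \leq 2^{-a}$. By the Chernoff
bound, the second property fails with probability at most
\[
\sum_{1 \leq s \leq \ell} \Big(\frac{en}{s}\Big)^{s}
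\Big(\frac{esd}{n}\Big)^{\beta s}
\;\leq\; \sum_{1 \leq s \leq \ell}
\Big(\frac12\Big(\frac{s}{\ell}\Big)^{\beta-1}\Big)^{s},
\]
which tends to $0$. The expected number of vertices on cycles of
length less than $g$ is at most $g d^g$, so the third property follows
from Markov's inequality.
\end{proof}

\section{Local consistency for coloring} \label{sec:consistency}

\subsection{Strategies and width}

A \emph{$k$-strategy} on $\bG$ and $\bK_p$ is a nonempty family
$\mathscr{H}$ of proper $p$-colorings of induced subgraphs of $\bG$
with two properties. It is closed under restrictions, and for every
$h \in \mathscr{H}$ with $|\dom(h)|<k$ and every vertex $x$, some
member of $\mathscr{H}$ extends $h$ and is defined on $x$. As
in~\cite{AD}, we write $\bG \leq_k \bK_p$ if a $k$-strategy exists.
This is the condition that the consistency algorithm tests. It passes
to induced subgraphs, and it implies that any $k$ vertices induce a
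$p$-colorable graph.

If $\bG$ is not $p$-colorable, let $\width_p(\bG)$ be the least $k$
such that $\bG \not\leq_k \bK_p$. For real $q$ with $p \leq q<n$, the
quantity $\width_p(n,q)$ is the maximum of $\width_p(\bG)$ over all
graphs with $n$ vertices and chromatic number $\chi(\bG)>q$.

\subsection{A criterion for consistency}

Fix a real $\beta$ and put $\rho(S) := \beta|S|-e(S)$. For
$W \subseteq Y$, we say that $W$ is \emph{$\beta$-closed in} $Y$ if
\[
e(S)+e(S,W) \leq \beta|S| \qquad\text{for every } S \subseteq Y\setminus W.
\]
Equivalently, $\rho(W') \geq \rho(W)$ whenever
$W \subseteq W' \subseteq Y$. In the next lemma, $X_0$ is a small set
of exceptional vertices.

\begin{lemma} \label{le:criterion}
Let $p \geq 3$, let $0<\gamma \leq 1<\beta \leq p$, and let
$X_0 \subseteq V$. Let $k \geq \max\{1,|X_0|\}$ be an integer and let
$\ell \geq 3p^2k/\gamma$. Assume that
\begin{enumerate} \itemsep=0pt
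\item[(a)] $e(S) \leq (\beta-\gamma)|S|$ whenever $|S| \leq \ell$;
\item[(b)] if $X_0 \subseteq W \subseteq Y$, $|Y| \leq \ell$, and $W$
  is $\beta$-closed in $Y$, then every proper $p$-coloring of $\bG|_W$
  extends to $\bG|_Y$;
\item[(c)] every set of at most $p|X_0|/\gamma$ vertices induces a
  $p$-colorable graph.
\end{enumerate}
Then $\bG \leq_k \bK_p$.
\end{lemma}

\begin{proof}
Suppose that $X \cup X_0 \subseteq Y$ and $|Y| \leq \ell$. Let
$W(X,Y)$ be a set that minimizes $\rho$ among those between
$X \cup X_0$ and $Y$. It is $\beta$-closed in $Y$, and by (a),
\[
\gamma\,|W(X,Y)| \;\leq\; \rho(W(X,Y)) \;\leq\; \rho(X \cup X_0) \;\leq\; p\,|X \cup X_0|.
\]
Put $t := 2pk/\gamma$. Let $\mathscr{H}$ consist of the maps $h$ into
$[p]$ with $|\dom(h)| \leq k$ that extend to a proper coloring of
$\dom(h) \cup Y$ for every $Y$ with $|Y| \leq t$. This family is
closed under restrictions. It contains the empty map: given $Y$, color
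$W(\emptyset,Y \cup X_0)$ by (c) and extend by (b).

Now let $h \in \mathscr{H}$ with $|\dom(h)|<k$, and let
$x \notin \dom(h)$. Suppose that none of the maps
$h_a := h \cup \{x \mapsto a\}$ is in $\mathscr{H}$, and let $Y_a$ be
a set that witnesses this for $h_a$. The set
$Y := \dom(h) \cup \{x\} \cup X_0 \cup \bigcup_a Y_a$ has at most
$2k+pt \leq \ell$ vertices. Since $|W(\dom(h),Y)| \leq t$, the map $h$
extends to $W(\dom(h),Y)$, and then to $Y$ by (b). The color $a$ that
$x$ receives contradicts the choice of $Y_a$.
\end{proof}

\subsection{Wigderson's method}

The upper bound follows the idea of~\cite{Wigderson}, and for $p=3$ it
is the one in~\eqref{eqn:gap}. See also the backtracking algorithms
of~\cite{BCMM}. We include a short proof that covers all $p$.

\begin{lemma} \label{le:wigderson}
Let $p \geq 3$, and let $\bG$ have $m$ vertices and no independent set
of more than $a$ vertices. Let $k$ be an integer with
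$1 \leq k \leq pa$, and put $r := k/(p(p+1)a)$. If $r^{p-2}m>pa$, then
$\bG \not\leq_{(p-2)k+3} \bK_p$, and $\Col_p(\bG)$ has a tree-like
refutation of size $2^{O(k)}m$, where the constant depends only on
$p$.
\end{lemma}

\begin{proof}
We ask for the colors of $p-2$ sets of at most $k$ vertices each, one
set after another. Start with $Y_0 := V$. Given $Y_j$, take a maximal
independent set of $\bG|_{Y_j}$ and split it into at most
$\lceil a/k \rceil \leq (p+1)a/k$ parts of size at most $k$. By
maximality, some part $S_j$ satisfies
$|N[S_j] \cap Y_j| \geq p\,r|Y_j|$. Ask for the colors of $S_j$. One
color class $S_j' \subseteq S_j$ satisfies
$|N[S_j'] \cap Y_j| \geq r|Y_j|$. Put $Y_{j+1} := N(S_j') \cap Y_j$,
which is disjoint from $S_j$.

We have $|Y_{j+1}| \geq r|Y_j|-a$ and $r \leq 1$. Hence
$|Y_j| \geq r^jm-ja>2a$ for all $j \leq p-2$, and $\bG|_{Y_{p-2}}$
contains an odd cycle. If the answers form a proper coloring, then the
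classes $S'_0,\dots,S'_{p-3}$ have distinct colors, and the same two
colors are left for all vertices of this cycle. Keep the answers and
the first vertex of the cycle, and walk around the cycle with two more
vertices. The colors must alternate, which is impossible. So there is
no $((p-2)k+3)$-strategy. Read as a decision tree, the procedure has
at most $p^{(p-2)k}$ surviving branches when it reaches the cycle, and
each of them is finished with $O(m)$ further nodes.
\end{proof}

\begin{lemma} \label{le:upper}
Let $p \geq 3$ and $1 \leq k \leq n$. If $\bG$ has $n$ vertices and
$\bG \leq_{(p-2)k+3} \bK_p$, then
$\chi(\bG) \leq 4p^2(n/k)^{1/\theta_p}$.
\end{lemma}

\begin{proof}
Consider an induced subgraph with $m \geq k$ vertices and independence
number $a$. Any $k$ vertices are $p$-colorable, so $k \leq pa$.
Lemma~\ref{le:wigderson} then gives $r^{p-2}m \leq pa$, and hence
\[
a \;\geq\; m^{1/(p-1)}k^{(p-2)/(p-1)}\big/\big(p(p+1)\big).
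\]
The function $f(m) := (m/k)^{1/\theta_p}$ is concave. Deleting a
maximum independent set therefore decreases it by at least
$af'(m) \geq 1/(2p(p+1))$. After at most $2p(p+1)f(n)+1$ deletions,
fewer than $k$ vertices remain, and $p$ more colors suffice for them.
The total is at most $4p^2f(n)$.
\end{proof}

\section{Main result and applications} \label{sec:main}

\subsection{Coloring graphs with slack}

This is the main technical result.

\begin{theorem} \label{thm:coloring}
For every integer $p \geq 2$ and every $\gamma \in (0,1)$ there are
$\eta>0$ and $n_0$ such that the following holds for all $n \geq n_0$.
Let $\bG$ be an $(\eta,n^{1-\eta})$-treelike graph with at most $n$
vertices, and let $L$ assign lists of size at most $p$. If $(\bG,L)$
has slack $\gamma$, then $\bG$ has an $L$-coloring.
\end{theorem}

\noindent In particular, such a graph is $p$-choosable if all its
subgraphs have average degree at most $2(p-1-\gamma)$. We need lists
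of different sizes because the vertices colored by a strategy remove
colors from the lists of their neighbors.
Section~\ref{sec:proof} contains the proof. In this section we apply
the theorem to random graphs.

\subsection{The width of random graphs}

\begin{theorem} \label{thm:random}
For every $p \geq 3$ and $\xi>0$ there are $d_0$ and $\epsilon_0>0$
such that, if $d_0 \leq d \leq n^{\epsilon_0}$, then
$\bG=\bG(n,d/n)$ a.a.s.\ satisfies $\chi(\bG) \geq d/(3\ln d)>p$ and
\[
n/d^{\theta_p+\xi} \;<\; \width_p(\bG) \;\leq\; n/d^{\theta_p-\xi}.
\]
\end{theorem}

\begin{proof}
By the first part of Lemma~\ref{le:random}, independent sets have at
most $a := 3n\ln(d)/d$ vertices, which gives the bound on $\chi(\bG)$.
For the upper bound on the width, apply Lemma~\ref{le:wigderson} with
\begin{equation} \label{eqn:kupper}
k=\big\lceil 2p^2(p+1)\,a\,(a/n)^{1/(p-2)} \big\rceil
= O\big(n\,(\ln(d)/d)^{\theta_p}\big).
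\end{equation}
Then $r^{p-2}n \geq 2pa$, and $k \leq pa$ if $d_0$ is large.

For the lower bound, choose $\gamma \in (0,1/4)$ so small that
$\beta_0 := p-1-2\gamma$ satisfies
$\beta_0/(\beta_0-1)<\theta_p+\xi/2$. Take $\eta$ from
Theorem~\ref{thm:coloring}. We may decrease it so that
$\eta \leq 1/4$. Put $g := \lceil 2/\eta \rceil$. Choose $\epsilon_0$
so that, for large $n$ and $d \leq n^{\epsilon_0}$,
\[
(15d)^{1+2/\eta} \leq n^{\eta}, \qquad d^g \leq n^{1/3}, \qquad
d^{\theta_p+\xi} \leq n^{1/3}.
\]
Set $k := \lfloor n/d^{\theta_p+\xi} \rfloor$ and
$\ell := n(15d)^{-\beta_0/(\beta_0-1)}$. Then $k \geq n^{1/2}$, and
$\ell \geq 3p^2k/\gamma$ if $d_0$ is large. Let $X_0$ be the set of
vertices on cycles of length less than $g$. By Lemma~\ref{le:random},
a.a.s.\ $|X_0| \leq n^{1/2}$ and
\begin{align}
e(S) &\leq \beta_0|S| && \text{whenever } |S| \leq \ell, \label{eqn:sparse1}\\
e(S) &\leq (1+\eta/2)|S| && \text{whenever } |S| \leq n^{1-\eta}. \label{eqn:sparse2}
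\end{align}

We check the hypotheses of Lemma~\ref{le:criterion} for
$\beta := p-1-\gamma$. Condition (a) is~\eqref{eqn:sparse1}. The sets
in (c) have at most $n^{1-\eta}$ vertices. By~\eqref{eqn:sparse2},
each nonempty subset of such a set has a vertex of degree at most two,
so they are $3$-colorable.

For (b), fix a proper $p$-coloring of $W$. For $v \in Y \setminus W$,
let $L(v)$ consist of the colors in $[p]$ that do not appear on the
neighbors of $v$ in $W$. Since $W$ is $\beta$-closed in $Y$, every
$S \subseteq Y\setminus W$ satisfies
\[
\sum_{v \in S} \big(|L(v)|-1-\gamma\big) \;\geq\; \beta|S|-e(S,W) \;\geq\; e(S).
\]
So $(\bG|_{Y\setminus W},L)$ has slack $\gamma$. Next, let $\bH$ be a
connected subgraph of $\bG|_{Y\setminus W}$ with at most $n^{1-\eta}$
vertices. If $\bH$ contains a cycle, then $v(\bH) \geq 2/\eta$,
because $X_0 \subseteq W$. By~\eqref{eqn:sparse2} we get
$\cyc(\bH) \leq \eta\,v(\bH)/2+1 \leq \eta\,v(\bH)$. Cycle rank is
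additive over components, so $\bG|_{Y\setminus W}$ is
$(\eta,n^{1-\eta})$-treelike. Theorem~\ref{thm:coloring} gives the
required extension. We conclude that $\bG \leq_k \bK_p$.
\end{proof}

\subsection{Resolution and local colorability}

\begin{corollary} \label{cor:resolution}
For every $p \geq 3$ and $\xi>0$ there are $d_0$ and $\epsilon_0>0$
such that, if $d_0 \leq d \leq n^{\epsilon_0}$, then the following
holds a.a.s.\ for $\bG=\bG(n,d/n)$. The least width of a resolution
refutation of $\Col_p(\bG)$, and the logarithm of the least size of a
tree-like refutation, both lie between $n/d^{\theta_p+\xi}$ and
$n/d^{\theta_p-\xi}$.
\end{corollary}

\begin{proof}
If $\mathscr{H}$ is a $k$-strategy, then every refutation has a clause
that mentions at least $k$ vertices. This is the usual argument
(see~\cite{ADwidth}). Suppose that there is no such clause, and walk
from the empty clause to an initial clause. Along the way, maintain a
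map $h \in \mathscr{H}$ that is defined exactly on the vertices of the
current clause and falsifies it. At each step, extend $h$ to the
vertex of the resolved variable, pass to a falsified premise, and
restrict. This is a contradiction, since a proper coloring falsifies
no initial clause.

Thus Theorem~\ref{thm:random}, applied with $\xi/2$, bounds the width
from below. Lemma~\ref{le:wigderson}, with $k$ as
in~\eqref{eqn:kupper}, bounds the tree-like size from above. The other
two bounds follow from the inequality of~\cite{BW}.
\end{proof}

\begin{corollary} \label{cor:local}
For every $p \geq 3$ and $\xi>0$ there are $q_0$ and $\epsilon_0>0$
such that, if $q_0 \leq q \leq n^{\epsilon_0}$, then some graph $\bG$
with $n$ vertices and $\chi(\bG)>q$ satisfies $\bG \leq_k \bK_p$ for
$k=\lfloor n/q^{\theta_p+\xi} \rfloor$. In particular, all its
subgraphs with at most $k$ vertices are $p$-colorable.
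\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:random} with $\xi/2$ in place of $\xi$ and with
$d=4q\ln q$. If $q_0$ is large, then $n$ is large, $d/(3\ln d)>q$, and
$d^{\theta_p+\xi/2} \leq q^{\theta_p+\xi}$.
\end{proof}

\section{Proof of Theorem~\ref{thm:coloring}} \label{sec:proof}

The proof has five parts. We first reduce the theorem to graphs of
bounded degree and to the problem of coloring one last vertex. We then
show that most vertices of any set can change color cheaply. The third
part arranges these changes in layers, and the fourth uses the layers
to color the last vertex. The fifth part checks that the parameters
can be chosen as required.

\subsection{Setting the stage} \label{sec:stage}

\begin{lemma} \label{le:degree}
It suffices to prove Theorem~\ref{thm:coloring} for graphs of maximum
degree at most $\Delta$, for each fixed $\Delta \geq 2$, with $\eta$
and $n_0$ allowed to depend on $\Delta$.
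\end{lemma}

\begin{proof}
Given $p$ and $\gamma$, put $\Delta := \lceil 5p^2/\gamma \rceil$, and
take $\eta$ and $n_0$ from the bounded-degree case for slack
$\gamma/2$. We keep $n$ fixed and use induction on $|V|$. Let $V$ be
nonempty, and let $X$ be the set of vertices of degree more than
$\Delta$. Since $e(V) \leq p|V|$, we have $|X| \leq 2p|V|/\Delta$.
Define
\[
\sigma(S) := \sum_{v \in S}\big(|L(v)|-1-\gamma/2\big)-e(S),
\]
and let $W$ minimize $\sigma$ among the supersets of $X$.
By~\eqref{eqn:slack},
$\gamma|W|/2 \leq \sigma(W) \leq \sigma(X) \leq p|X|$. Hence
$|W| \leq 4p^2|V|/(\gamma\Delta)<|V|$, and $\bG|_W$ has an
$L$-coloring by induction. Delete from the list of each remaining
vertex the colors of its neighbors in $W$. Since
$\sigma(W \cup S) \geq \sigma(W)$ for all $S$, the graph
$\bG|_{V\setminus W}$ has slack $\gamma/2$ with the new lists. Its
maximum degree is at most $\Delta$, so it can be colored.
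\end{proof}

From now on $p$, $\gamma$ and $\Delta \geq 2$ are fixed. They
determine the constants
\[
R := \lfloor 1/\gamma \rfloor+1, \qquad
t := \lceil 4p/\gamma \rceil, \qquad
\kappa := \frac{1}{2R\log_2\Delta}, \qquad
D := \max\{t,\,6\Delta^{2R+1}\}.
\]
Recall that a connected set of narrow vertices has fewer than $R$
elements. We also use positive integers $A$, $m$, $B$ and the
parameters $\eta$ and $n$. We write
\[
M := A/(2D), \qquad \Lambda := 2\Delta B, \qquad s := n^{1-\eta},
\]
and we impose the following conditions.

\begin{center}
\begin{tabular}{lll}
C1: & & $M \geq 4D$ \ and \ $2\Delta DA^{1-\kappa} \leq M^{1-\kappa/2}$, \\
C2: & & $(1-\gamma/(2p))^m \leq 1/A$, \\
C3: & & $B \geq \max\{\Delta^{tm},\,DA^{1-\kappa}\}$, \\
C4: & & $0<\eta \leq \min\{1/A,\ 1/(2tm+2),\ \kappa/8,\ \kappa/(4\log_M\Lambda),\ 1/(80R\Lambda^3)\}$, \\
C5: & & $s \geq \max\{1/\eta,\ 4\Lambda^3 n^{1-\kappa/4}\}$.
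\end{tabular}
\end{center}

Let $\bG$ and $L$ be as in the theorem, with maximum degree at most
$\Delta$. By C4 and C5, every cycle of $\bG$ has length at least
$2tm+2$. The hypotheses pass to induced subgraphs. So, by induction on
$|V|$, we may fix a vertex $v_0$ and an $L$-coloring $\varphi$ of the
subgraph induced by $V' := V \setminus \{v_0\}$. Until
Section~\ref{sec:repair}, all vertices and neighborhoods are taken in
$\bG|_{V'}$.

Let $Z \subseteq V'$. A \emph{move in $Z$} is a set $Q \subseteq Z$
such that some $L$-coloring of $\bG|_Z$ differs from $\varphi$ exactly
on $Q$. The vertices outside $Z$ play no role in this definition. For
$X \subseteq V'$ and real $b$, let
\[
\Fr_b(Z,X) := \{u \in Z \mid \text{no move $Q$ in $Z$ has $u \in Q$, $|Q| \leq b$ and $Q \cap X=\emptyset$}\}.
\]
We think of these vertices as frozen. If $Z \subseteq Z^*$ and $Q$ is
a move in $Z^*$, then $Q \cap Z$ is a move in $Z$. It follows that
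$\Fr_b(Z,X)$ can only grow when $Z$ or $X$ grows.

\subsection{Few vertices are frozen}

The first lemma applies to sets of any size. It is the place where the
density $p-1$ enters.

\begin{lemma} \label{le:kempe}
For all $Z,X \subseteq V'$ we have $|\Fr_B(Z,X)| \leq D(|Z|/A+|X|)$.
\end{lemma}

\begin{proof}
Let $Y \subseteq V'$, and let $P$ be a set of two colors. A
\emph{$P$-component} of $Y$ is a component of the subgraph induced by
$\{v \in Y \mid \varphi(v) \in P\}$. For a $P$-component $K$, put
\[
\operatorname{ex}(P,K) := |\{v \in K \mid P \subseteq L(v)\}|-e(K).
\]
This is at most $1$. Equality holds exactly when $K$ is a tree and all
its lists contain $P$, and then we call $(P,K)$ \emph{switchable}.
Each edge of $\bG|_Y$ belongs to a $P$-component for exactly one $P$.
Each vertex $v$ satisfies $\varphi(v) \in P \subseteq L(v)$ for
exactly $|L(v)|-1$ sets $P$. Therefore
\[
\sum_{(P,K)} \operatorname{ex}(P,K) \;=\; \sum_{v \in Y}\big(|L(v)|-1\big)-e(Y) \;\geq\; \gamma|Y|,
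\]
so there are at least $\gamma|Y|$ switchable pairs.

Call a switchable pair \emph{free} if $|K| \leq t$ and
$K \cap X=\emptyset$. Each vertex lies in fewer than $p$ switchable
pairs. So at most $p|Y|/t \leq \gamma|Y|/4$ of them have $|K|>t$, and
at most $p|X|$ of them meet $X$. If $|Y| \geq t|X|$, then at least
$\gamma|Y|/2$ pairs are free, and they cover at least $\gamma|Y|/(2p)$
vertices.

Put $Y_0 := Z$, and obtain $Y_{i+1}$ from $Y_i$ by deleting all
vertices covered by the free pairs of $Y_i$. By C2,
$|Y_m| \leq |Z|/A+t|X|$. It remains to show that no vertex
$u \in Z \setminus Y_m$ is frozen. Say that the vertices of
$Y_i \setminus Y_{i+1}$ have \emph{rank} $i$. The ball of radius $tm$
around $u$ in $\bG|_Z$ induces a tree, since there are no cycles of
length at most $2tm+1$. Root this tree at $u$. We prove the following
by induction on $i<m$.

\begin{quote}
If $x$ has rank $i$ and depth at most $t(m-1-i)$, then the subtree
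rooted at $x$ has an $L$-coloring that differs from $\varphi$ at $x$,
and agrees with $\varphi$ on $X$ and at depth $tm$.
\end{quote}

Let $(P,K)$ be a free pair of $Y_i$ with $x \in K$, and let $K'$ be
the part of $K$ in the subtree rooted at $x$. The vertices of $K'$
have depth less than $t(m-i)$. Exchange the two colors of $P$ on $K'$.
The only possible conflicts are with children $z \notin K'$ of
vertices of $K'$ such that $\varphi(z) \in P$. Such a vertex $z$ is
not in $Y_i$, because $K$ is a $P$-component of $Y_i$. So it has some
rank $i'<i$, and its depth is at most $t(m-i) \leq t(m-1-i')$. Recolor
the subtree of each such $z$ by induction. The new color of $z$
differs from $\varphi(z)$, which is the new color of its parent. This
proves the claim.

For $x=u$ we get a move in $Z$ that contains $u$, avoids $X$, and has
at most $\Delta^{tm} \leq B$ vertices.
\end{proof}

The moves in Lemma~\ref{le:kempe} may be far larger than $A$. In small
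sets we can make them smaller than $A$ by a power of $A$.

\begin{lemma} \label{le:forest}
If $Z,X \subseteq V'$ and $|Z| \leq s$, then
$|\Fr_{DA^{1-\kappa}}(Z,X)| \leq D(|Z|/A+|X|)$.
\end{lemma}

\begin{proof}
We first cut $\bG|_Z$ into small trees. Its cycle rank is at most
$\eta|Z| \leq |Z|/A$, so deleting at most $|Z|/A$ vertices leaves a
forest. Deleting at most $|Z|/A$ more leaves components of at most $A$
vertices: root the forest, and repeatedly delete a lowest vertex whose
current subtree has more than $A$ vertices. Let $W_0$ consist of the
deleted vertices and $X \cap Z$. Call a vertex of $Z\setminus W_0$ a
\emph{terminal} if it has a neighbor in $W_0$. In each component of
$\bG|_{Z\setminus W_0}$, consider the subtree spanned by the
terminals. Let $W$ consist of $W_0$, the terminals, and the vertices
of degree at least three in these subtrees. Then
\[
|W| \;\leq\; (2\Delta+1)|W_0| \;\leq\; 6\Delta\,(|Z|/A+|X|).
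\]
Each component of $\bG|_{Z\setminus W}$ is a tree with at most $A$
vertices. It has at most two edges to $W$, since otherwise it would
contain a vertex of degree at least three in one of the spanned
subtrees. At most $\Delta^{2R}|W| \leq D(|Z|/A+|X|)$ vertices are at
distance less than $2R$ from $W$ in $\bG|_Z$. We show that no other
vertex $u \in Z$ is frozen.

Let $K$ be the component of $u$ in $\bG|_{Z\setminus W}$, rooted at
$u$. There are at most two paths that start at $u$, run inside $K$,
and end with an edge to $W$. Each has at least $2R$ vertices in $K$,
and hence at least two wide vertices in $K$. On each path choose one
of them as a \emph{stopper}. If there are two paths, avoid the vertex
at which they separate. Then each stopper has the same successor on
all of these paths through it.

Now recolor $K$ from the root downwards. The root changes color, and
any other vertex $v$ changes color if and only if its parent has just
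received the color $\varphi(v)$. A vertex $v$ that changes takes a
uniformly random color from $L(v)\setminus\{\varphi(v)\}$, except that
a stopper also avoids the color that $\varphi$ gives to its successor.
This is possible because stoppers are wide. The result is proper on
$K$. No change passes a stopper in the direction of $W$, so the edges
to $W$ are properly colored too. Thus the vertices that change form a
move $Q$ in $Z$ that contains $u$ and avoids $X$.

A vertex at depth $h$ changes only if each of its $h$ ancestors takes
the old color of the next vertex on the path to it. At least
$\lfloor h/R \rfloor-2$ of these ancestors are wide and are not
stoppers. Each of those makes the required choice with conditional
probability at most $1/2$. So the vertex changes with probability at
most $2^{3-h/R}$. At most $\Delta\sqrt{A}$ vertices have depth at most
$\frac12\log_\Delta A$, and each deeper vertex changes with
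probability at most $8A^{-\kappa}$. Hence
$\mathbb{E}|Q| \leq \Delta\sqrt{A}+8A^{1-\kappa} \leq DA^{1-\kappa}$,
and some outcome has at most this size.
\end{proof}

\subsection{Layers and weights}

For $j \geq 0$, put $B_j := B$ if $n/M^j>s$, and
$B_j := DA^{1-\kappa}$ otherwise. By C3, $B_j \leq B$.

\begin{lemma} \label{le:layers}
There are sets $V'=Z_0 \supseteq Z_1 \supseteq \cdots$ such that, for
all $j \geq 0$,
\[
|Z_j| \leq n/M^j \qquad\text{and}\qquad
Z_{j+1}=\Fr_{B_j}(Z_j,Z_{j+2}) \cup N[Z_{j+2}].
\]
\end{lemma}

\begin{proof}
Start with $Z_0=V'$ and $Z_j=\emptyset$ for $j \geq 1$. Repeatedly
replace all the sets $Z_{j+1}$, simultaneously, by the right-hand
sides above. The right-hand sides are monotone, so the sets only grow.
The size bounds are preserved. Indeed, Lemma~\ref{le:kempe} or
Lemma~\ref{le:forest}, according to the value of $B_j$, together with
C1, bounds the size of the new set $Z_{j+1}$ by
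\[
\frac{D|Z_j|}{A}+(D+\Delta+1)|Z_{j+2}|
\;\leq\; \frac{n}{2M^{j+1}}+\frac{2Dn}{M^{j+2}} \;\leq\; \frac{n}{M^{j+1}}.
\]
So the process reaches a fixed point. The sets are then nested because
$Z_{j+1} \supseteq N[Z_{j+2}]$.
\end{proof}

The \emph{level} of $u \in V'$ is the largest $j$ with $u \in Z_j$. It
is at most $\log_M n$, and the levels of adjacent vertices differ by
at most one. A vertex of level $j$ gets the \emph{weight}
\[
\mu(u) := \mu_j := \prod_{i=1}^{j} 2\Delta B_i.
\]
Note that $1 \leq \mu_j \leq \mu_{j+1} \leq \Lambda\mu_j$. At most
$\eta\log_M n$ indices $i \geq 1$ satisfy $n/M^i>s$. For all other
indices, C1 gives $2\Delta B_i \leq M^{1-\kappa/2}$. So, by C4, every
vertex $u \in V'$ satisfies
\begin{equation} \label{eqn:maxweight}
\mu(u) \;\leq\; \Lambda^{\eta\log_M n}\, M^{(1-\kappa/2)\log_M n} \;\leq\; n^{1-\kappa/4}.
\end{equation}
We set $\mu(v_0) := n^{1-\kappa/4}$. The weight $\mu(S)$ of a set $S$
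is the sum of the weights of its vertices.

Let $u$ have level $j$. Since $u \notin Z_{j+1}$, we can fix a move
$Q(u)$ in $Z_j$ that contains $u$, has at most $B_j$ vertices, and
avoids $Z_{j+2}$. Let $\partial(u) := N(Q(u)) \setminus Z_j$. The
vertices of $Q(u)$ have level $j$ or $j+1$, and those of $\partial(u)$
have level $j-1$. In particular $\partial(u)$ is empty when $j=0$.
Define the \emph{cascade} of $u$ recursively by
\[
T(u) := Q(u) \cup \bigcup_{x \in \partial(u)} T(x).
\]

\begin{lemma} \label{le:cascade}
Let $u \in V'$. Then $\mu(T(u)) \leq 2B\Lambda\,\mu(u)$. Moreover, for
every $y \in T(u)$, at least two colors of $L(y)$ are not used by
$\varphi$ on $N(y) \setminus T(u)$.
\end{lemma}

\begin{proof}
We use induction on the level $j$ of $u$. We have
$\mu(Q(u)) \leq B\Lambda\mu_j$. For $j \geq 1$, the cascades of the at
most $\Delta B_j$ vertices of $\partial(u)$ have total weight at most
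$\Delta B_j \cdot 2B\Lambda\mu_{j-1}=B\Lambda\mu_j$. This proves the
first claim.

For the second, by induction we may assume that $y \in Q(u)$. Let
$\psi$ be an $L$-coloring of $\bG|_{Z_j}$ that differs from $\varphi$
exactly on $Q(u)$. The color $\varphi(y)$ is not used on $N(y)$. If a
neighbor $z$ of $y$ has $\varphi(z)=\psi(y)$, then either
$z \in Q(u)$, or $z \notin Z_j$ and so $z \in \partial(u)$. In both
cases $z \in T(u)$. So $\varphi(y)$ and $\psi(y)$ are two colors as
required.
\end{proof}

\subsection{Coloring the last vertex} \label{sec:repair}

We now work in the whole graph $\bG$. For a set $U$ with
$v_0 \in U \subseteq V$, let
\[
S(U) := \{v_0\} \cup \bigcup_{x \in N[U]\setminus\{v_0\}} T(x).
\]
We erase the colors on $S(U)$ and keep $\varphi$ elsewhere. This
leaves each $y \in S(U)$ with the list
$L_U(y) := L(y) \setminus \varphi(N(y)\setminus S(U))$. Since
$N[U] \subseteq S(U)$, and by Lemma~\ref{le:cascade},
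\begin{equation} \label{eqn:lists}
L_U(y)=L(y) \ \text{ for } y \in U, \qquad\qquad
|L_U(y)| \geq 2 \ \text{ for } y \in S(U).
\end{equation}
If $u \in U$ and $x \in N[u]$, then $x=v_0$ or
$\mu(x) \leq \Lambda\mu(u)$. For $u=v_0$ this uses~\eqref{eqn:maxweight}.
Lemma~\ref{le:cascade} therefore gives
\begin{equation} \label{eqn:weightS}
\mu(S(U)) \;\leq\; \mu(v_0)+2(\Delta+1)B\Lambda^2\mu(U) \;\leq\; 2\Lambda^3\mu(U).
\end{equation}

It is enough to find a set $U$ such that $(\bG|_{S(U)},L_U)$ has no
core. We do so by adding to $U$, one at a time, vertices that destroy
cores. The next lemma will limit how often this can happen. The words
wide and narrow always refer to the original lists $L$. In a graph of
minimum degree at least two, a \emph{branch vertex} is a vertex of
degree at least three. A \emph{thread} is a component of the subgraph
induced by the vertices of degree two.

\begin{lemma} \label{le:threads}
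Let $\bH$ be a subgraph of $\bG$ with minimum degree at least two and
at most $s$ vertices. Suppose that $a$ of its vertices are wide and
have degree two in $\bH$. Then $v(\bH) \leq 4Ra$, and $\bH$ has at
most $20R\eta a$ branch vertices and threads in total.
\end{lemma}

\begin{proof}
Let $c := \cyc(\bH)$ and $x := \frac12\sum_y (\deg_{\bH}(y)-2)$. Then
$c$ is $x$ plus the number of components. There are at most $2x$
branch vertices, and their degrees add up to at most $6x$. Each thread
either is a cycle component or is a path with two edges to branch
vertices. So there are at most $2c$ branch vertices and at most $3c$
threads.

Deleting the $a$ wide vertices from the threads leaves at most $a+3c$
connected sets of narrow vertices. Hence
\[
v(\bH) \;\leq\; 2c+a+R(a+3c) \;\leq\; 2Ra+5Rc.
\]
By C4 we have $c \leq \eta\,v(\bH) \leq v(\bH)/(10R)$. It follows that
$v(\bH) \leq 4Ra$ and $5c \leq 20R\eta a$.
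\end{proof}

\begin{lemma} \label{le:repair}
There is a set $U \ni v_0$ such that $(\bG|_{S(U)},L_U)$ has no core.
Consequently, $\bG$ has an $L$-coloring.
\end{lemma}

\begin{proof}
We build sets $U_1 \subset U_2 \subset \cdots$, starting from
$U_1 := \{v_0\}$, such that
\begin{equation} \label{eqn:invariant}
\mu(U_i) \leq 2\mu(v_0).
\end{equation}
By~\eqref{eqn:weightS} and C5, this implies
$|S(U_i)| \leq \mu(S(U_i)) \leq 4\Lambda^3\mu(v_0) \leq s$.

Suppose that $(\bG|_{S(U_i)},L_{U_i})$ has a core $H_i$.
By~\eqref{eqn:lists}, the graph $\bG|_{H_i}$ has minimum degree at
least two. Call a vertex \emph{eligible} in $H_i$ if it is wide and
has degree exactly two in $\bG|_{H_i}$. By Lemma~\ref{le:threads},
eligible vertices exist. Let $u_i$ be one of \emph{least weight}, and
put $U_{i+1} := U_i \cup \{u_i\}$. A wide vertex of $U_i$ keeps its
full list, so it has degree at least three in any core that contains
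it. Hence $u_i \notin U_i$. Since $V$ is finite, the construction must
stop, provided that~\eqref{eqn:invariant} is preserved. We now check
this.

Put $S := S(U_i)$. This set contains $H_1,\dots,H_i$. For $\tau>0$,
define
\[
I_\tau := \{h \leq i \mid \mu(u_h) \geq \tau\}, \qquad
S_\tau := \{y \in S \mid \mu(y) \geq \tau\}.
\]
We claim that $|I_\tau| \leq 20R\eta\,|S_\tau|$. Assume that $I_\tau$
is nonempty, and let $\bH$ be the union of the graphs $\bG|_{H_h}$
over $h \in I_\tau$. It has minimum degree at least two and at most
$s$ vertices. We make two observations.

First, every wide vertex $y$ of degree two in $\bH$ lies in $S_\tau$.
Indeed, $y \in H_h$ for some $h \in I_\tau$, and $y$ has degree
exactly two in $\bG|_{H_h}$. So it is eligible there, and
$\mu(y) \geq \mu(u_h) \geq \tau$.

Second, no thread of $\bH$ contains two vertices $u_h$ and $u_{h'}$
with $h<h'$ in $I_\tau$. Suppose that one does. The graph
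$\bG|_{H_{h'}}$ is a subgraph of $\bH$ of minimum degree at least two
that meets the thread, so it contains the whole thread. In particular
it contains $u_h$, with degree two. But $u_h$ is a wide vertex of
$U_{h'}$, so it has degree at least three in the core $H_{h'}$.

By the second observation, $|I_\tau|$ is at most the number of branch
vertices and threads of $\bH$. The claim now follows from the first
observation and Lemma~\ref{le:threads}. Integrating over $\tau$ and
using C4, we get
\[
\sum_{h \leq i}\mu(u_h) \;=\; \int_0^\infty |I_\tau|\,d\tau
\;\leq\; 20R\eta\,\mu(S) \;\leq\; 80R\Lambda^3\eta\,\mu(v_0) \;\leq\; \mu(v_0).
\]
So~\eqref{eqn:invariant} holds for $U_{i+1}$.

When the construction stops at a set $U$, there is no core, and
$\bG|_{S(U)}$ has an $L_U$-coloring. Together with $\varphi$ on the
other vertices, this is an $L$-coloring of $\bG$.
\end{proof}

\subsection{Settings of parameters}

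The constants $R$, $t$, $\kappa$ and $D$ depend only on $p$, $\gamma$
and $\Delta$. Condition C1 holds for all large $A$, because
$1-\kappa<1-\kappa/2$. Having fixed $A$, choose $m$ by C2, then $B$ by
C3, and then $\eta$ by C4. None of these choices depends on $n$. Since
$\eta \leq \kappa/8$, Condition C5 holds for all large $n$. With
Lemmas~\ref{le:degree} and~\ref{le:repair}, this proves
Theorem~\ref{thm:coloring}. \qed

\section{Approximate Chromatic Number} \label{sec:chromatic}

\subsection{The optimal trade-off}

We can now state the Main Result precisely.

\begin{theorem} \label{thm:width}
For every $p \geq 3$ there is a constant $C_p$ with the following
property. For every $\xi>0$ there are $q_0$ and $\epsilon_0>0$ such
that, whenever $q_0 \leq q \leq n^{\epsilon_0}$,
\[
n/q^{\theta_p+\xi} \;\leq\; \width_p(n,q) \;\leq\; C_p\, n/q^{\theta_p}.
\]
\end{theorem}

\begin{proof}
The lower bound is Corollary~\ref{cor:local}. For the upper bound we
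may assume that $q_0 \geq 4p^2$ and $\epsilon_0 \leq 1/2$. Put
$k := \lceil n(4p^2/q)^{\theta_p} \rceil$, so that $k \leq n$. By
Lemma~\ref{le:upper}, every graph $\bG$ with $n$ vertices and
$\bG \leq_{(p-2)k+3} \bK_p$ has $\chi(\bG) \leq q$. Since
$q^{\theta_p} \leq n$, we have $(p-2)k+3 \leq C_p\,n/q^{\theta_p}$ for
a suitable $C_p$.
\end{proof}

For $p=3$ and $q=n^\epsilon$, the theorem says that the coefficient
$2$ in the upper bound of~\eqref{eqn:gap} cannot be replaced by any
larger constant. Atserias and Dalmau traced the gap to the condition
$\delta<1/2$ in their proof, where $1+\delta$ is the density of the
small subgraphs, and asked whether $\delta<1$ suffices. By
Theorem~\ref{thm:coloring}, each $\delta<1$ is admissible once
$\epsilon$ is small enough in terms of $\delta$ and the short cycles
are set aside.

\subsection{Larger numbers of colors}

When $\epsilon$ is not small, the random graph is not treelike enough
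for Theorem~\ref{thm:coloring}. We can still improve~\eqref{eqn:gap}
by a direct use of the theorem of Kostochka and Yancey~\cite{KY} that
a $4$-critical graph with $v$ vertices has at least $(5v-2)/3$ edges.
Here a graph is $4$-critical if it is not $3$-colorable but all its
proper subgraphs are. The device of replacing a colored set by a
triangle is also taken from~\cite{KY}.

\begin{theorem} \label{thm:large}
Fix $\epsilon \in (0,2/5)$ and $\xi>0$. Then
$\width_3(n,n^\epsilon) \geq n^{1-5\epsilon/2-\xi}$ for all large $n$.
\end{theorem}

\begin{proof}
Choose $\epsilon' \in (\epsilon,2/5)$ and $\gamma \in (0,1/3)$ such
that $\beta_0 := 5/3-\gamma$ satisfies
\[
\epsilon'\beta_0/(\beta_0-1)<\min\{1,\,5\epsilon/2+\xi\}.
\]
Put $d := n^{\epsilon'}$ and
$\ell := n(15d)^{-\beta_0/(\beta_0-1)}$. A fixed $4$-critical graph
with $v$ vertices has on average at most
$n^{v-(3/5)(5v-2)/3}=n^{2/5}$ copies in $\bG(n,d/n)$. So a.a.s.\ at
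most $n^{1/2}$ vertices lie in $4$-critical subgraphs with at most
$1/\gamma$ vertices. Delete all edges at these vertices, and call the
result $\bG$. By Lemma~\ref{le:random}, a.a.s.\ the independent sets
of $\bG$ have at most $3n\ln(d)/d+n^{1/2}$ vertices, so
$\chi(\bG)>n^\epsilon$. Also, a.a.s.\ $e(S) \leq \beta_0|S|$ whenever
$|S| \leq \ell$.

We apply Lemma~\ref{le:criterion} with $p=3$, $\beta=5/3$,
$X_0=\emptyset$ and $k=\lfloor \gamma\ell/27 \rfloor$. For large $n$
we have $k \geq n^{1-5\epsilon/2-\xi}$. Only condition (b) needs
proof. Suppose that a proper $3$-coloring of $W$ does not extend to
$Y$. Add to $\bG|_{Y\setminus W}$ a triangle $z_1z_2z_3$, and join $v$
to $z_a$ whenever $v$ has a neighbor of color $a$ in $W$. The new
graph is not $3$-colorable, so it has a $4$-critical subgraph $\bF$.
Let $\bF$ contain $j$ vertices of the triangle and the set
$S \subseteq Y\setminus W$. Since $W$ is $(5/3)$-closed in $Y$,
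counting the edges of $\bF$ gives
\[
\frac{5(|S|+j)-2}{3} \;\leq\; e(S)+e(S,W)+\binom{j}{2} \;\leq\; \frac{5|S|}{3}+\binom{j}{2}.
\]
This is false for $j=1,2,3$. Hence $j=0$ and $\bF$ is a subgraph of
$\bG$. Then $(5|S|-2)/3 \leq (5/3-\gamma)|S|$, so
$|S| \leq 1/\gamma$. But $\bG$ has no $4$-critical subgraph of this
size.
\end{proof}

In particular, no bounded width guarantees $n^\epsilon$ colors for any
$\epsilon<2/5$. So the $\tilde{O}(n^{3/8})$ guarantee of Blum's
combinatorial algorithm~\cite{Blum} is out of reach of bounded width,
although Wigderson's $O(\sqrt{n})$ guarantee is achieved in width
four~\cite{AD}.

\subsection{Discussion and open problems}

Our lower bounds concern local consistency and resolution. They do not
apply to semidefinite programming, which colors $3$-colorable graphs
with $O(n^{0.1537})$ colors in polynomial time~\cite{DKYY}.

Two questions remain. The first is the exact exponent of
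$\width_3(n,n^\epsilon)$ for a fixed $\epsilon$. We have shown that it
lies between $\max\{1-5\epsilon/2,\ 1-2\epsilon-o(\epsilon)\}$ and
$1-2\epsilon$. Some restriction on $d$ is necessary in
Theorem~\ref{thm:random}, since $\bG(n,d/n)$ contains $\bK_4$ once
$d$ is much larger than $n^{1/3}$. At the other end of the range, the
best guarantee achievable in bounded width lies between $n^{2/5-o(1)}$
and $O(n^{1/2})$ colors.

The second question is whether large girth alone can replace the
treelike hypothesis in Theorem~\ref{thm:coloring}.
Lemma~\ref{le:kempe} needs only large girth. We used the stronger
hypothesis to keep the number of expensive layers small
in~\eqref{eqn:maxweight} and to bound the number of collisions in
Lemma~\ref{le:repair}. A positive answer would show that, as the girth
grows, the least average degree of a $(p+1)$-critical graph is at
least $2(p-1)-o(1)$.

\end{document}
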